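\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\thesubsection{\thesection-\Alph{subsection}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\vol}{vol}

\title{Converse bounds for codes in caps and the density of sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Codes in spherical caps are used to bound the density of sphere packings by the size of spherical codes. We prove inequalities in the opposite direction. They imply that the exponential rate of the optimal packing density in $\R^n$ is the small-angle limit of the normalized rate of spherical codes, with an explicit error term. It is also the supremum, over all radii, of the corresponding rate in hyperbolic space.

In particular, Minkowski's bound $2^{-n}$ can be improved exponentially in infinitely many dimensions if and only if, for some angle $\theta$, spherical codes can be exponentially larger than $(1+\frac14\csc^2\frac\theta2)^{n/2}$.
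\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta_n$ be the largest density of a packing of $\R^n$ by equal balls, and let $A(n,\theta)$ be the largest size of a code on $S^{n-1}$ with angular distance $\theta$. A dense packing contains a large code in a ball, and a large spherical code contains a large code in a cap. Sidelnikov \cite{sid} and Kabatiansky and Levenshtein \cite{kl} derived their bounds on $\Delta_n$ from these facts, and Cohn and Zhao \cite{cz} carried the argument over to hyperbolic space. Barg and Musin \cite{bm} showed that, in large dimensions, codes in caps and codes on the whole sphere are equivalent problems.

We ask whether sphere packing belongs to the same equivalence. For fixed $n$, the density of optimal spherical codes tends to the Euclidean density as $\theta\to0$; see Hamkins and Zeger \cite{hz}. Asymptotic bounds take the limits in the other order. There the boundary of a ball carries almost all of its volume, and it is less clear that a good code yields a good packing. Our main result is that it does:
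\begin{equation}\label{eq:main}
\sup_{t>0}\,\limsup_{n\to\infty}\Delta(\HH^n,t)^{1/n}
=\limsup_{n\to\infty}\Delta_n^{1/n}
=\inf_{\theta>0}\,\sin\frac\theta2\,\limsup_{n\to\infty}A(n,\theta)^{1/n}.
\end{equation}
Here $\Delta(\HH^n,t)$ is the optimal density of balls of radius $t$ in hyperbolic space. The same identities hold with $\liminf$.

These results relate unknown quantities to one another. They do not improve the numerical bounds on $\Delta_n$ or $A(n,\theta)$. For the recent lower bounds see \cite{cjms,kla}, and for the recent upper bounds see \cite{oai,sal,bce}. We also do not obtain an exact equivalence at a fixed angle; the remaining gap is described in Section~\ref{s:dens}.

Section~\ref{s:known} collects the known inequalities that we use. In Section~\ref{s:copies} we build a packing from random copies of a finite code. The thinning rule is Mat\'ern's \cite{mat}, applied to whole codes in place of single points. Section~\ref{s:caps} gives a converse to the Bassalygo--Elias inequality, and Section~\ref{s:dens} gives its Euclidean counterpart, which proves the second equality in \eqref{eq:main}. The first equality is proved in Section~\ref{s:hyp}. We end with applications to kissing numbers and constant weight codes.

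\section{Notation and preliminaries}

A set is a \emph{$d$-code} if its points are at least $d$ apart. As in \cite{bm}, $A(n,\theta,\phi)$ is the largest size of a $\theta$-code in a cap of angular radius $\phi$ on $S^{n-1}$. For $\theta/2<\phi\le\pi/2$, the angle $\omega(\theta,\phi)\in(0,\pi)$ is defined by
\[
\sin\frac{\omega(\theta,\phi)}2=\frac{\sin(\theta/2)}{\sin\phi}.
\]
A $\theta$-code on the unit sphere becomes a Euclidean $1$-code on the sphere of radius
\[
r=r(\theta)=\frac1{2\sin(\theta/2)}.
\]
Put
\[
R^+(\theta)=\limsup_{n\to\infty}\frac1n\ln A(n,\theta),\qquad
\kappa^+=\limsup_{n\to\infty}2\Delta_n^{1/n}.
\]
Define $R^-(\theta)$ and $\kappa^-$ with $\liminf$, and define $R^\pm(\theta,\phi)$ in the same way for caps. A statement about $R$ and $\kappa$ without a superscript holds for each of the two signs. The greedy bounds of Minkowski and of Chabauty, Shannon and Wyner (see \cite{cs}) read
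\begin{equation}\label{eq:greedy}
\kappa\ge1,\qquad R(\theta)\ge-\ln\sin\theta\quad(0<\theta\le\pi/2).
\end{equation}

Let $v_n$ be the volume of the unit ball in $\R^n$, and let $\mu_n(\gamma)$ be the fraction of $S^{n-1}$ occupied by a cap of radius $\gamma$. For $n\ge2$,
\begin{equation}\label{eq:cap}
\mu_n(\gamma)\le\tfrac12\sin^{n-1}\gamma\qquad(0\le\gamma\le\pi/2).
\end{equation}
Indeed, $\mu_n(\gamma)$ is proportional to
\[
\sin^{n-1}\gamma\int_0^1u^{n-2}(1-u^2\sin^2\gamma)^{-1/2}\,du.
\]
The integral increases with $\gamma$, and $\mu_n(\pi/2)=1/2$.

In hyperbolic space of curvature $-1$ we use the notion of density due to Bowen and Radin \cite{br}. Consider a random $2t$-code in $\HH^n$ whose law is invariant under all isometries. Its \emph{intensity} $\lambda$ is the expected number of points per unit volume. Its density is $\lambda V_n(t)$, where
\[
V_n(t)=nv_n\int_0^t\sinh^{n-1}u\,du
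\]
is the volume of a ball of radius $t$. The supremum of these densities is $\Delta(\HH^n,t)$.

\section{Known relations between caps, spheres and space}\label{s:known}

\begin{theorem}\label{t:bm}{\rm(Barg and Musin \cite{bm})}
For $\theta/2<\phi\le\pi/2$,
\[
R(\theta,\phi)=R(\omega(\theta,\phi)).
\]
\end{theorem}

We will also use the construction behind one half of this theorem. The boundary of a cap of radius $\phi$ on $S^n$ is a copy of $S^{n-1}$, and an $\omega(\theta,\phi)$-code placed on it is a $\theta$-code on $S^n$.

\begin{theorem}\label{t:kl}{\rm(see \cite{sid,kl,cz})}
For $\theta/2<\phi\le\pi/2$,
\begin{align}
\mu_n(\phi)A(n,\theta)&\le A(n,\theta,\phi),\label{eq:be}\\
\Delta_n&\le\sin^n(\theta/2)\,A(n+1,\theta).\label{eq:kl}
\end{align}
\end{theorem}

Both follow by averaging over the position of a cap or a ball. The first is the Bassalygo--Elias inequality. In terms of rates they say that
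\begin{equation}\label{eq:known}
R(\theta,\phi)\ge R(\theta)+\ln\sin\phi,\qquad R(\theta)\ge\ln(\kappa r).
\end{equation}

\section{Packing copies of a code}\label{s:copies}

One could enclose a code in a ball and pack copies of that ball, but this loses an exponential factor. The next lemma lets the copies overlap.

\begin{lemma}\label{l:copies}
Let $X$ be $S^n$, $\R^n$ or $\HH^n$. Let $C\subset X$ be a nonempty finite $d$-code, and let $U$ be the set of points at distance less than $d$ from $C$. Then $X$ carries an isometry-invariant random $d$-code of intensity $|C|/\vol U$.
\end{lemma}

\begin{proof}
The isometry group $G$ of $X$ is unimodular. Normalize its Haar measure so that, for every $x\in X$ and every Borel set $E$, the set $\{g:gx\in E\}$ has measure $\vol E$. By unimodularity, $\{g:x\in gE\}$ has the same measure.

Take a Poisson process of pairs $(g,s)$ on $G\times[0,\infty)$, with the product of Haar and Lebesgue measures as its intensity. For each pair $(g,s)$ and each $x\in C$, keep the point $gx$ unless it lies in $g'U$ for some pair $(g',s')$ with $s'<s$. Almost surely all times are distinct.

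Two kept points from the same copy are at least $d$ apart because $C$ is a $d$-code. Two kept points from different copies are at least $d$ apart because the later one was not deleted. A point arriving at time $s$ is kept with probability $e^{-s\vol U}$. By Mecke's formula, the expected number of kept points in $E$ is
\[
|C|\vol E\int_0^\infty e^{-s\vol U}ds=\frac{|C|}{\vol U}\vol E.\qedhere
\]
\end{proof}

If $C$ is a single point, this gives the greedy bound. For a general code, the gain over that bound is the average multiplicity with which the balls of radius $d$ about its points cover $U$. We will see that this multiplicity is exponentially large as soon as $C$ is a sufficiently large spherical code.

\section{A bound on spherical cap codes}\label{s:caps}

\begin{theorem}\label{t:cap}
Let $n\ge2$, $0<\theta<\pi/2$ and $\theta/2<\phi\le\pi/2$. For $0\le\beta\le\pi/2$ define $\alpha(\beta)\in(0,\pi)$ by
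\[
\cos\alpha(\beta)=\cos\phi\cos\theta-\sin\phi\sin\theta\cos\beta.
\]
Then
\begin{equation}\label{eq:conv}
\frac1{A(n+1,\theta)}\le\frac{\mu_{n+1}(\alpha(\beta))}{A(n,\omega(\theta,\phi))}+\sqrt n\,(\sin\theta\sin\beta)^{n-1}.
\end{equation}
\end{theorem}

\begin{proof}
Place a $\theta$-code $C$ of size $M=A(n,\omega(\theta,\phi))$ on the boundary of the cap of radius $\phi$ about the north pole of $S^n$. Let $U$ be its open $\theta$-neighborhood, and let $\mu(U)$ be the normalized measure of $U$. Lemma~\ref{l:copies} gives $A(n+1,\theta)\ge M/\mu(U)$.

The part of $U$ with polar angle at most $\alpha(\beta)$ has measure at most $\mu_{n+1}(\alpha(\beta))$. The function $\alpha$ is decreasing and $\alpha(0)=\phi+\theta$. So every other point of $U$ has polar angle $a=\alpha(b)$ for some $0<b<\beta$.

Consider the spherical triangle with sides $\phi,\theta,a$. Its angle opposite to $a$ is $\pi-b$. Its angle $\gamma$ opposite to $\theta$ satisfies
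\[
\sin a\sin\gamma=\sin\theta\sin b,\qquad
\sin a\cos\gamma=\sin\phi\cos\theta+\cos\phi\sin\theta\cos b>0.
\]
Thus $\gamma$ is acute. The set $U$ meets the parallel of polar angle $a$ in $M$ caps of angular radius $\gamma$. By \eqref{eq:cap}, they cover a fraction at most
\[
\frac M2\Big(\frac{\sin\theta\sin\beta}{\sin a}\Big)^{n-1}
\]
of that parallel.

The polar angle on $S^n$ has density $c_n\sin^{n-1}a$, where
\[
c_n=\frac{\Gamma((n+1)/2)}{\sqrt\pi\,\Gamma(n/2)}\le\sqrt{\frac n{2\pi}}.
\]
Integrating over an interval of length at most $\pi$, we get
\[
\mu(U)\le\mu_{n+1}(\alpha(\beta))+M\sqrt n\,(\sin\theta\sin\beta)^{n-1}.
\]
Dividing by $M$ proves \eqref{eq:conv}.
\end{proof}

\subsection{Large dimensions}

\begin{corollary}\label{c:cap}
Let $\theta,\phi$ be as in Theorem~\ref{t:cap}. Define $\beta\in(0,\pi/2]$ by $\sin\theta\sin\beta=e^{-R^+(\theta)}$, and put $\alpha=\min(\alpha(\beta),\pi/2)$. Then
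\[
\ln\sin\phi\le R^+(\theta,\phi)-R^+(\theta)\le\ln\sin\alpha.
\]
In particular, if $R^+(\theta)=-\ln\sin\theta$, then
\begin{equation}\label{eq:captight}
R^+(\theta,\phi)\le\tfrac12\ln(1+\sin^2\phi\cot^2\theta).
\end{equation}
\end{corollary}

\begin{proof}
The angle $\beta$ exists by \eqref{eq:greedy}, and the lower bound is \eqref{eq:known}. Apply \eqref{eq:conv} with any $\beta'<\beta$. The last term is exponentially smaller than the left-hand side, so for large $n$,
\[
A(n,\omega(\theta,\phi))\le2\mu_{n+1}(\alpha(\beta'))\,A(n+1,\theta).
\]
Now use \eqref{eq:cap} and Theorem~\ref{t:bm}, and let $\beta'\to\beta$. In the special case, $\beta=\pi/2$ and $\sin^2\alpha=\sin^2\theta+\sin^2\phi\cos^2\theta$.
\end{proof}

\section{Spherical codes and packing density}\label{s:dens}

The next inequality is a converse to \eqref{eq:kl}, valid in every dimension.

\begin{theorem}\label{t:dens}
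Let $n\ge2$, $0<\theta<\pi$ and $r=r(\theta)$. For every $\beta\in[0,\pi/2]$,
\begin{equation}\label{eq:dens}
\frac1{2^n\Delta_n}\le\frac{(r^2+2r\cos\beta+1)^{n/2}}{A(n,\theta)}+\frac n2\sin^{n-1}\beta.
\end{equation}
\end{theorem}

\begin{proof}
Let $C$ be a $1$-code of size $M=A(n,\theta)$ on the sphere of radius $r$ about the origin in $\R^n$. Let $U$ be its open $1$-neighborhood. Center balls of radius $1/2$ at the points of the random code given by Lemma~\ref{l:copies}. Their expected density is at most $\Delta_n$, so
\[
2^n\Delta_n\ge Mv_n/\vol U.
\]

Put $\rho(b)=(r^2+2r\cos b+1)^{1/2}$. The part of $U$ within distance $\rho(\beta)$ of the origin has volume at most $v_n\rho(\beta)^n$. Every other point of $U$ has norm $\rho=\rho(b)$ with $0<b<\beta$.

In the triangle with sides $r,1,\rho$, the angle $\gamma$ opposite to the unit side satisfies
\[
\rho\sin\gamma=\sin b,\qquad\rho\cos\gamma=r+\cos b>0.
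\]
The set $U$ meets the sphere of radius $\rho$ in $M$ caps of angular radius $\gamma$. By \eqref{eq:cap}, their total area is at most
\[
nv_n\rho^{n-1}\cdot\frac M2\Big(\frac{\sin\beta}\rho\Big)^{n-1}=\frac n2v_nM\sin^{n-1}\beta.
\]
The radii $\rho$ in question fill an interval of length less than $1$. Hence
\[
\vol U\le v_n\Big(\rho(\beta)^n+\frac n2M\sin^{n-1}\beta\Big),
\]
and \eqref{eq:dens} follows.
\end{proof}

\begin{theorem}\label{t:rate}
For $0<\theta<\pi$ and $r=r(\theta)$,
\begin{equation}\label{eq:rate}
\kappa r\le e^{R(\theta)}\le\kappa\Big(r^2+2r\sqrt{1-\kappa^{-2}}+1\Big)^{1/2}.
\end{equation}
Consequently,
\[
\frac\kappa2=\lim_{\theta\to0}e^{R(\theta)}\sin\frac\theta2=\inf_{\theta}\,e^{R(\theta)}\sin\frac\theta2 .
\]
Inequality \eqref{eq:rate} also holds for $R(\theta,\phi)$, with $r=\sin\phi/(2\sin(\theta/2))$.
\end{theorem}

\begin{proof}
The lower bound is \eqref{eq:known}. For the upper bound, fix $\beta$ with $\sin\beta<1/\kappa$. For the sign $+$, let $n$ run through all integers. For the sign $-$, let it run through a sequence along which $2\Delta_n^{1/n}\to\kappa^-$.

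In either case, the last term of \eqref{eq:dens} is eventually less than half of the left-hand side. Thus
\[
A(n,\theta)\le2\cdot2^n\Delta_n\,(r^2+2r\cos\beta+1)^{n/2}.
\]
Take $n$th roots and let $\sin\beta\to1/\kappa$. This proves \eqref{eq:rate}.

The upper bound in \eqref{eq:rate} is at most $\kappa(r+1)$, which gives the formulas for $\kappa/2$. The statement about caps follows from Theorem~\ref{t:bm}.
\end{proof}

\begin{corollary}\label{c:mink}
We have $\kappa>1$ if and only if, for some $\theta$,
\begin{equation}\label{eq:thr}
R(\theta)>\tfrac12\ln(1+r(\theta)^2).
\end{equation}
If \eqref{eq:thr} holds and $m=e^{R(\theta)}$, then
\[
\frac1\kappa\le\sin\Big(\arcsin\frac1m+\arcsin\frac rm\Big)<1.
\]
\end{corollary}

\begin{proof}
If $\kappa>1$, then $\kappa^2r^2>1+r^2$ for small $\theta$, and \eqref{eq:thr} follows from the lower bound in \eqref{eq:rate}.

Conversely, assume \eqref{eq:thr}. Put $\beta=\arcsin(1/\kappa)$ and $\psi=\arcsin(1/m)$. The upper bound in \eqref{eq:rate} can be written as $\cot\psi\le(r+\cos\beta)/\sin\beta$, that is, as $\sin(\beta-\psi)\le r/m$. Therefore $\beta\le\psi+\arcsin(r/m)$. The right-hand side is less than $\pi/2$ because $1+r^2<m^2$.
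\end{proof}

The threshold in \eqref{eq:thr} is Shannon's capacity of the Gaussian channel with signal-to-noise ratio $r^2$. Above it, a code cannot be decoded from noise whose length equals its minimum distance. This is what forces the unit balls about its points to overlap heavily.

It is not known whether the limits defining $R$ and $\kappa$ exist. Theorem~\ref{t:rate} connects the two questions.

\begin{corollary}
The limit of $\Delta_n^{1/n}$ exists if and only if $R^+(\theta)-R^-(\theta)\to0$ as $\theta\to0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:rate}, this difference tends to $\ln(\kappa^+/\kappa^-)$.
\end{proof}

{\bf Examples.} The table gives, in bits per dimension, the greedy lower bound \eqref{eq:greedy}, the threshold \eqref{eq:thr}, and the upper bound $\log_2r+0.401$ of \cite{kl}.

\begin{center}
\begin{tabular}{|rccc|}
\hline
$\theta$ & greedy bound & threshold & upper bound\\
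\hline
$10^\circ$ & 2.526 & 2.542 & 2.921\\
$20^\circ$ & 1.548 & 1.608 & 1.927\\
$30^\circ$ & 1.000 & 1.121 & 1.351\\
$40^\circ$ & 0.638 & 0.825 & 0.949\\
\hline
\end{tabular}
\end{center}

Thus $10^\circ$-codes that exceed the greedy rate by $0.017$ bits would give an exponential improvement of Minkowski's bound. If no such improvement exists, then
\[
0\le R^+(\theta)+\ln\sin\theta\le\tfrac38\theta^2+O(\theta^4).
\]
Our method does not decide whether $\kappa^+=1$ forces this difference to be zero. The greedy bound corresponds to $1/\sin^2\theta=r^2+\frac14+O(r^{-2})$, while the threshold corresponds to $r^2+1$.

\section{Packings in hyperbolic space}\label{s:hyp}

Cohn and Zhao \cite{cz} bound $\Delta(\HH^n,t)$ by the size of a spherical code, using the points of a packing that lie in a ball. Using the points near a horosphere instead gives a bound in terms of the Euclidean density.

\begin{theorem}\label{t:hyp}
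For $n\ge2$ and all $t,s>0$,
\begin{align}
\Delta(\HH^{n+1},t)&\le6\sqrt{n+1}\;\Delta_n,\label{eq:hup}\\
\Delta(\HH^n,t)&\ge\Big(\frac s{\sinh(s+2t)}\Big)^n\Delta_n.\label{eq:hlow}
\end{align}
\end{theorem}

\begin{proof}
Use the upper half-space model $\{(x,y):x\in\R^n,\ y>0\}$, with volume element $y^{-n-1}dx\,dy$. Consider an invariant random $2t$-code of intensity $\lambda$. Any two of its points satisfy
\[
|x-x'|^2+(y-y')^2\ge4yy'\sinh^2t.
\]
Put $h=(\tanh t)/n$ and keep only the points with $1\le y\le e^h$. For two such points,
\[
(y-y')^2\le4yy'\sinh^2(h/2)\le\frac{yy'\sinh^2t}{n^2},
\]
since $h/2\le t/(2n)$. So their projections to $\R^n$ form a $2a$-code, where $a=(1-\frac1{4n^2})^{1/2}\sinh t$. Note that $a^n\ge\frac78\sinh^nt$.

The projected code is translation invariant, and its intensity is $\lambda(1-e^{-nh})/n\ge\lambda(\tanh t)/(2n)$. Hence
\[
\frac{7}{16n}\,\lambda v_n\tanh t\,\sinh^nt\le\Delta_n.
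\]
For $u\le t$ we have $\sinh^nu\le\tanh t\,\sinh^{n-1}u\cosh u$, and therefore
\[
V_{n+1}(t)\le\frac{n+1}n\,v_{n+1}\tanh t\,\sinh^nt.
\]
Combining these inequalities with $v_{n+1}/v_n\le\sqrt{2\pi/(n+1)}$, we obtain
\[
\lambda V_{n+1}(t)\le\tfrac{16}7\sqrt{2\pi(n+1)}\,\Delta_n,
\]
which proves \eqref{eq:hup}.

By averaging, a Euclidean ball of radius $s$ contains a $2t$-code with at least $\Delta_n(s/t)^n$ points. The exponential map of $\HH^n$ does not decrease distances, so a hyperbolic ball of radius $s$ contains such a code too. Lemma~\ref{l:copies} gives
\[
\Delta(\HH^n,t)\ge\Delta_n\,(s/t)^n\,\frac{V_n(t)}{V_n(s+2t)}.
\]
Now \eqref{eq:hlow} follows from $v_nu^n\le V_n(u)\le v_n\sinh^nu$.
\end{proof}

Take $s=t^{1/3}$ in \eqref{eq:hlow} and let $t\to0$. Together with \eqref{eq:hup}, this proves the first equality in \eqref{eq:main}. The second is contained in Theorem~\ref{t:rate}.

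\section{Applications}

\subsection{Kissing numbers}
Let $k(n)=A(n,\pi/3)$. A sufficiently large kissing configuration forces an improvement of the greedy bound at smaller angles.

\begin{corollary}
Let $0<\theta\le\pi/3$. If $R^+(\theta)=-\ln\sin\theta$, then
\[
k(n)\le\Big(1+\frac{\cos^2\theta}{\cos^2(\theta/2)}\Big)^{n/2+o(n)}.
\]
\end{corollary}

\begin{proof}
Choose $\phi$ with $\sin\phi=2\sin(\theta/2)$, so that $\omega(\theta,\phi)=\pi/3$. Apply \eqref{eq:captight} and Theorem~\ref{t:bm}.
\end{proof}

For instance, if the greedy bound has the correct rate at $45^\circ$, then $k(n)\le2^{0.333n}$ for large $n$.

\subsection{Constant weight codes}
Write $A_2(n,d)$ for the largest size of a binary code of length $n$ and distance $d$, and $A_2(n,d,w)$ for the same quantity restricted to words of weight $w$. Let $H$ be the binary entropy function.

\begin{theorem}
Let $0<\delta,\nu<1/2$ and put $p=\nu+\delta-2\nu\delta$. If the Gilbert--Varshamov rate is optimal at $\delta$, that is, if $A_2(n,\lceil\delta n\rceil)\le2^{n(1-H(\delta)+o(1))}$, then
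\[
A_2(n,\lceil\delta n\rceil,\lfloor\nu n\rfloor)\le2^{n(H(p)-H(\delta)+o(1))}.
\]
\end{theorem}

\begin{proof}
Put $d=\lceil\delta n\rceil$ and $w=\lfloor\nu n\rfloor$. Let $C$ be a constant weight code of size $M=A_2(n,d,w)$, and let $U$ be the set of words at distance less than $d$ from $C$. The proof of Lemma~\ref{l:copies}, with $G$ the group of translations of the cube, gives $A_2(n,d)\ge2^nM/|U|$.

Fix $0<\varepsilon<\frac12-p$. Let $x\in C$, and let $z$ be a uniformly random word of weight $j<d$. The weight of $x+z$ has mean $w+j(1-2w/n)\le pn$. By Hoeffding's inequality for sampling without replacement, it exceeds $(p+\varepsilon)n$ with probability at most $e^{-\varepsilon^2n/2}$. Splitting $U$ at this weight, we get
\[
\frac1{A_2(n,d)}\le\frac{2^{n(H(p+\varepsilon)-1)}}M+2^{n(H(\delta)-1)}e^{-\varepsilon^2n/2}.
\]
By hypothesis, the last term is exponentially smaller than the left-hand side. Solve for $M$ and let $\varepsilon\to0$.
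\end{proof}

\end{document}
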